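\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}

\begin{document}
\title[Exact Phase Diagram of Multichannel Majorana Wires]{From $\mathbb Z$ to $\mathbb Z_2$ in disordered Majorana wires: Exact localisation length and phase diagram in classes D and DIII}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a superconducting wire with $N$ channels, a constant gap and Gaussian white-noise disorder, a tunable part of which breaks chiral symmetry. It interpolates between the Cartan classes BDI and D for real transfer matrices, and between AIII and DIII for complex ones. For every $N$ and all values of the parameters we compute the smallest Lyapunov exponent at zero energy together with its sign, which is the $\mathbb Z_2$ invariant. In both classes it equals an explicit polynomial of degree $N$ in the gap times a strictly positive function. The $N$ topological transitions of the chiral wire therefore remain equally spaced until the backscattering becomes isotropic. There they merge in a single point, beyond which one survives for odd $N$ and none for even $N$. For thick wires of class D, up to the isotropic point, we prove that the localisation length is at least exponentially large in $N$ throughout a window of gaps whose width is proportional to $N$.
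\end{abstract}
\maketitle

\section{Introduction}

Products of random matrices describe transport through a disordered wire, and the inverse of their smallest Lyapunov exponent is the localisation length. The group in which the product lives is fixed by the symmetry class~\cite{AZ}. For superconductors without spin-rotation symmetry, the classes D and DIII, it is $\mathrm{SO}_0(N,N)$ and $\mathrm{SO}(2N,\mathbb C)$, respectively. Such wires can carry Majorana modes at their ends, see~\cite{Bee} for a review.

In these two classes the smallest exponent $\gamma$ has a sign, which is the topological invariant~\cite{GRV,Fulga}. The general theory of random products places the Lyapunov spectrum in the interior of the Weyl chamber~\cite{GM}. Because $\gamma=0$ is not a wall of that chamber, this theory decides neither whether a given wire is localised nor which phase it is in. In the present work we answer both questions, for any $N$, for the zero-energy Dirac equation
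\begin{equation}\label{model}
dM=(\Delta\tau\,dx+\circ\, d\Xi)M,\qquad
\Xi=\begin{pmatrix}W&\sqrt\eps\,Y+\sqrt\delta\,\widetilde Y\\ \sqrt\eps\,Y^\dagger-\sqrt\delta\,\widetilde Y^\dagger&-W^T\end{pmatrix}.
\end{equation}
Here $\tau=\diag(\mathbf 1_N,-\mathbf 1_N)$, the real number $\Delta$ is the gap, and $W,Y,\widetilde Y$ are $N\times N$ matrix Brownian motions, the last two antisymmetric. The couplings $\eps$ and $\delta$ measure the backward and the forward scattering that break chirality.

The question has a long history. Brouwer, Furusaki, Gruzberg and Mudry~\cite{BFGM} found from an isotropic Fokker--Planck equation that wires of class D and DIII are critical. Motrunich, Damle and Huse~\cite{MDH} argued that they are generically localised. Their numerics for few channels showed very large localisation lengths and what seemed to be a multicritical point. It was then argued in~\cite{BFM} that criticality returns in the thick-wire limit. Gruzberg, Read and Vishveshwara~\cite{GRV} traced the discrepancy to an additional discrete symmetry of the Fokker--Planck equation, broken by an operator of order $N$ whose coefficient enters their theory as a parameter. In the sigma model of Altland, Bagrets and Kamenev~\cite{ABK} the corresponding coupling is obtained in the self-consistent Born approximation.

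Exact phase boundaries for arbitrary $N$ are known when chirality is intact. The Lyapunov spectrum is then equally spaced~\cite{New,BMSA}, and Rieder, Brouwer and Adagideli~\cite{RBA} deduced a sequence of $N$ reentrant topological transitions. Beyond weak breaking of chirality they could follow these only numerically, and at strong disorder the transitions were blurred by a quasi-critical region. Grabsch and Texier~\cite{GT} solved the chiral Dirac equation through the stationary law of a Riccati matrix and raised the problem of extending this to D and DIII. For two channels, class D reduces to real $2\times2$ products of the kind treated in~\cite{CLTT}. Recently Grabsch~\cite{Gra} obtained the Lyapunov spectrum of a multichannel Schr\"odinger equation in the unitary class, which has no topological transition. To our knowledge the present solution is the first, for arbitrary $N$, of a wire of class D or DIII with coupled channels away from both the chiral and the isotropic critical point. We stress that~\eqref{model} breaks chirality by disorder, whereas~\cite{RBA} does so by a constant transverse pairing.

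Mathematically, the solution rests on the fact that the maximal isotropic subspaces of an even orthogonal group form two families. As in~\cite{GT}, we find a stationary law that obeys detailed balance. Here there is one on each family, and $\gamma$ is the derivative of the difference of their free energies. This difference can be exponentially small, and the main work is to determine its sign.

Section~\ref{sec:results} defines the model and collects the results. The stationary laws are derived in Section~\ref{sec:stat}. Class D is solved with orthogonal polynomials in Section~\ref{sec:D}, and class DIII with Pfaffians in Section~\ref{sec:DIII}. Section~\ref{sec:thick} treats thick wires, and we conclude in Section~\ref{sec:conc}. Two technical steps and some special cases are deferred to the appendices.

\section{Transition Model and Main Results}\label{sec:results}

\subsection{Random Transfer Matrix}
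The matrices in~\eqref{model} are real for $\beta=1$ and complex for $\beta=2$. The real components of the entries of $W(x)$ are Brownian motions of variance $2x$. Those of $Y(x)$ and $\widetilde Y(x)$ above the diagonal have variance $x$, and all are independent. The equation is read in the Stratonovich sense, with $M(0)=\mathbf 1$. Then $M$ preserves the bilinear form $\tau_1=\left(\begin{smallmatrix}0&\mathbf 1\\ \mathbf 1&0\end{smallmatrix}\right)$ and lies in $G=\mathrm{SO}_0(N,N)$ or $G=\mathrm{SO}(2N,\mathbb C)$. Throughout we assume $\eps,\delta\ge0$ and $\eps+\delta>0$, and abbreviate
\begin{equation}
n=N-1,\qquad A=1+\delta,\qquad B=1-\eps,\qquad \omega=\sqrt{AB}.
\end{equation}
Note that $\omega$ is imaginary for $\eps>1$.

At the excluded point $\eps=\delta=0$ the matrix $M$ commutes with $\tau$, and the wire is of class BDI or AIII. At $\eps=1$ the backscattering, that is the Hermitian part of $\Xi$, is isotropic, and for $\Delta=0$ we recover the model of~\cite{BFGM}. For $\beta=1$ the Hamiltonian is $-i\tau_1(\partial_x-\Delta\tau-\Xi'(x))$. On the line $\eps=\delta=a^2$ its potential is a white noise built from the transition ensemble of Akemann, Kieburg, Mielke and Vidal~\cite{AKMV}.

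Let $K$ be the group of unitary elements of $G$. The Cartan decomposition reads
\begin{equation}\label{cartan}
M(L)=K_1\diag(e^{\eta_1},\dots,e^{\eta_N},e^{-\eta_1},\dots,e^{-\eta_N})K_2,\qquad \eta_1\ge\dots\ge\eta_{N-1}\ge|\eta_N|,
\end{equation}
with $K_1,K_2\in K$. The transmission eigenvalues are $1/\cosh^2\eta_j$. Up to a fixed convention, the sign of $\eta_N$ is that of the determinant (D) or the Pfaffian (DIII) of the reflection matrix~\cite{GRV,Fulga}. We will see that
\begin{equation}\label{gamma}
\gamma=\lim_{L\to\infty}\eta_N(L)/L
\end{equation}
exists almost surely. Thus the conductance decays as $e^{-2|\gamma|L+o(L)}$, and the sign of $\gamma$ is the $\mathbb Z_2$ invariant.

\subsection{Phase Diagram}
Our main result holds for $\beta=1,2$, every $N\ge1$, and all admissible $\Delta,\eps,\delta$:
\begin{equation}\label{main}
\gamma=P(\Delta)\,R(\Delta,\eps,\delta),\qquad P(\Delta)=\prod_{j=1}^N\big(\Delta-\beta(N+1-2j)\,\omega\big),
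\end{equation}
\emph{where $R$ is real analytic and strictly positive.} Three regimes follow.

\begin{itemize}
\item For $\eps<1$ the wire is critical exactly at the $N$ values
\[
\Delta=\beta(N+1-2j)\sqrt{(1+\delta)(1-\eps)} .
\]
At each of them the invariant flips and the localisation length diverges with exponent one. Forward scattering alone never removes a transition.
\item For $\eps=1$ all transitions meet at $\Delta=0$, where the localisation length diverges as $|\Delta|^{-N}$. The critical wire of~\cite{BFGM} is thus a multicritical point of order $N$.
\item For $\eps>1$ and even $N$ the wire is localised, and in the same phase, for all $\Delta$. For odd $N$ there is a single transition, at $\Delta=0$.
\end{itemize}

Both classes share the following representation. Define a positive weight near $[-1,1]$ by
\begin{equation}\label{weight}
\frac{w'(u)}{w(u)}=\frac{\Delta+\beta nBu}{A-Bu^2},\qquad w(0)=1,
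\end{equation}
and put
\begin{equation}\label{Z}
Z_\pm(t)=w(t)^{p/2}w(-t)^{q/2}\int_{[-1,1]^m}\rho_{p,q}(u)\prod_{a=1}^m w(tu_a)\,du_a,
\end{equation}
\begin{equation}\label{jacobi}
\rho_{p,q}(u)\propto\prod_{a<b}|u_a-u_b|^{2\beta}\prod_{a}(1-u_a)^{\beta p+\beta/2-1}(1+u_a)^{\beta q+\beta/2-1}.
\end{equation}
Here $q=0$ for $Z_+$ and $q=1$ for $Z_-$. The integers $p\in\{0,1\}$ and $m$ are fixed by $N=2m+p+q$, and $\rho_{p,q}$ is normalised to unity. Then
\begin{equation}\label{free}
\gamma=(A-B)\,\partial_t\log\frac{Z_+(t)}{Z_-(t)}\Big|_{t=1}.
\end{equation}

\subsection{Lyapunov Exponent for Class D}
Let $\beta=1$. For $\eps<1$ we set $k=\sqrt{B/A}\in(0,1)$ and $s=(\Delta+n\omega)/(2\omega)$, and expand on the unit circle
\begin{equation}\label{symbol}
\varpi(z)=(1-kz)^{-s}(1-k/z)^{-s}=\sum_{j\in\mathbb Z}c_jz^j .
\end{equation}
The exponent is a ratio of Toeplitz determinants,
\begin{equation}\label{toeplitz}
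\gamma=(\Delta-n\omega)\,\alpha_n,\qquad \alpha_n=\frac{\det[c_{i-j+1}]_{i,j=1}^{n}}{\det[c_{i-j}]_{i,j=1}^{n}}.
\end{equation}
By continuity this holds at $\eps=1$ with the Bessel functions $c_j=I_j(\Delta/A)$. For $\eps\ge1$ we find
\begin{equation}\label{series}
\gamma=\frac{P(\Delta)}{(2A)^n\,n!}\,\frac{F_{n+1}}{F_n},\qquad
F_c=\sum_{\ell(\lambda)\le n}\frac{(n)_\lambda}{(c)_\lambda H_\lambda^2}\prod_{(i,j)\in\lambda}\frac{\Delta^2-(n+2j-2i)^2\omega^2}{4A(A-B)} .
\end{equation}
The sum runs over partitions with at most $n$ rows, $H_\lambda$ is the product of the hook lengths, and $(c)_\lambda=\prod_{(i,j)\in\lambda}(c+j-i)$. Every term is non-negative because $\omega^2\le0$.

For thick wires we obtain two consequences. Fix $\eps\le1$, $\delta$ and $\vartheta\in(0,1)$. There is a $c>0$ such that, for all large $N$,
\begin{equation}\label{window}
|\gamma|\le e^{-cN}\qquad\text{whenever}\quad|\Delta|\le\vartheta\,nA .
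\end{equation}
If $\eps<1$ and $\Delta$ is fixed as well, then with $k'=\sqrt{1-k^2}$
\begin{equation}\label{asym}
\gamma=\omega\sqrt{\frac{2nk'}{\pi}}\left(\frac{k}{1+k'}\right)^{n}\sin\left(\frac{\pi(\Delta-n\omega)}{2\omega}\right)(1+o(1)),\qquad N\to\infty .
\end{equation}
The wire is generically localised, as argued in~\cite{MDH,GRV}. Its localisation length nevertheless exceeds any power of $N$, in line with~\cite{BFM}.

\subsection{Lyapunov Exponent for Class DIII}
Let $\beta=2$. We introduce the column vector $\varphi(u)=\sqrt{w(u)}\,(1,u,\dots,u^n)^T$ and
\begin{equation}
e_\pm=\varphi(\pm t),\qquad\Omega=\int_{-t}^t\big(\varphi\varphi'^T-\varphi'\varphi^T\big)\,du .
\end{equation}
Depending on the parity of $N$, define the positive Pfaffians
\begin{equation}\label{pfaffians}
\begin{aligned}
N\text{ even:}\quad&\Pi_+=\Pf\Omega,\qquad \Pi_-=\Pf\begin{pmatrix}\Omega&e_+&e_-\\-e_+^T&0&0\\-e_-^T&0&0\end{pmatrix},\\
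N\text{ odd:}\quad&\Pi_\pm=\Pf\begin{pmatrix}\Omega&e_\pm\\-e_\pm^T&0\end{pmatrix}.
\end{aligned}
\end{equation}
Then, for all values of the parameters and with $t=1$,
\begin{equation}\label{DIII}
\gamma=P(\Delta)\,\frac{\sqrt{w(1)w(-1)}}{\Pi_+\Pi_-}\,
\det\left[\int_{-1}^1u^{i+j}\,\frac{(1-u^2)\,w(u)}{A-Bu^2}\,du\right]_{i,j=0}^{n-1}.
\end{equation}
The last factor is a Gram determinant, so~\eqref{DIII} implies~\eqref{main} for $\beta=2$.

\section{Stationary Law of the Isotropic Subspaces}\label{sec:stat}

In this section we prove~\eqref{gamma} and~\eqref{free}. For $N=1$ we have $\gamma=\Delta$, in agreement with all of the finite-$N$ formulas, so from now on $N\ge2$.

\subsection{Two Families of Subspaces}
The $N$-dimensional subspaces isotropic for $\tau_1$ form two compact connected manifolds $\cM_\pm$, on each of which $K$ acts transitively. We let $\cM_+$ be the one containing the eigenspace $\tau=+1$. A subspace is represented by a $2N\times N$ matrix $V$ with orthonormal columns, and we write $\vol(g|V)=\det(V^\dagger g^\dagger gV)^{1/2}$. Take $V$ uniformly distributed on $\cM_\pm$ and independent of $\Xi$. Below we show that $L^{-1}\log\vol(M(L)|V)$ converges almost surely to a constant $\Sigma_\pm$. We claim that this gives~\eqref{gamma} with
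\begin{equation}\label{half}
\gamma=\tfrac12(\Sigma_+-\Sigma_-).
\end{equation}

By~\eqref{cartan} and the Cauchy--Binet formula, $\vol(M|V)^2=\sum_Ie^{2\eta_I}|\pi_I|^2$. Here $\pi_I$ are the maximal minors of $K_2V$, with $\sum_I|\pi_I|^2=1$, and $\eta_I$ is the sum of the exponents in the rows $I$. If $I$ contains a pair $\{j,N+j\}$, it misses another pair, and $\eta_I\le\eta_1+\dots+\eta_{N-2}$. Otherwise $I$ labels an isotropic coordinate subspace. If $\pi_I\ne0$, then $K_2V$ is the graph of an antisymmetric matrix over this subspace and lies in the same family. Hence $\eta_I=\sum_j\pm\eta_j$ has an even number of minus signs for $\cM_+$ and an odd number for $\cM_-$. It follows that
\[
|\pi_{I_\pm}|\le e^{-(\eta_1+\dots+\eta_{N-1}\pm\eta_N)}\vol(M|V)\le1,
\]
where $I_+=\{1,\dots,N\}$ and $I_-=\{1,\dots,N-1,2N\}$. Since $K_2V$ is uniform, $|\pi_{I_\pm}|$ is almost surely positive and its law does not depend on $L$. Therefore $\eta_N/L$ tends to~\eqref{half} in probability. The limit of $|\eta_N|/L$ exists almost surely by the multiplicative ergodic theorem, and $\eta_N$ is continuous in $L$, so the convergence is almost sure.

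\subsection{Detailed Balance}
We equip the Lie algebra $\mathfrak g$ of $G$ with the inner product $(X,X')=\frac12\operatorname{Re}\Tr X^\dagger X'$. Let $\mathcal C$ be the operator on $\mathfrak g$ that equals $1$ on block diagonal matrices, $\eps$ on Hermitian off-diagonal ones, and $\delta$ on anti-Hermitian off-diagonal ones. If $X_a$ is an orthonormal eigenbasis with eigenvalues $v_a$, then $\Xi=\sum_a\sqrt{2v_a}\,b_a(x)X_a$ with standard Brownian motions $b_a$.

Encode $V$ by the Hermitian involution $Q=2VV^\dagger-\mathbf 1$. It belongs to $\mathfrak g$, as both of its eigenspaces are isotropic. An element $X\in\mathfrak g$ induces the vector field
\begin{equation}\label{fields}
\widehat X=X-QXQ\quad(X=X^\dagger),\qquad \widehat X=[X,Q]\quad(X=-X^\dagger).
\end{equation}
The subspace $M(x)V$ performs a diffusion with generator $\mathcal L=\sum_av_a\widehat X_a^2+\Delta\widehat\tau$. Either type of field in~\eqref{fields} spans the tangent space, so $\mathcal L$ is elliptic when $\eps+\delta>0$, and the diffusion is ergodic on each family.

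The derivative of $\log\vol(g|V)$ at $g=\mathbf 1$ in the direction $X$ is $(X,Q)$. The tangent space at $V$ consists of the antisymmetric bilinear forms on $V$. Hence the Jacobian of $g$ with respect to the uniform measure is $\vol(g|V)^{-\beta n}$, and
\begin{equation}\label{div}
\dv\widehat X=-\beta n\,(X,Q).
\end{equation}

Let $C=\frac12(\tau Q+Q\tau)$, which commutes with $\tau$ and $Q$. We write $Q=C\tau+S$, where $S$ is off-diagonal and $S^2=1-C^2$, and we put
\[
U=\tau-CQ=(1-C^2)\tau-CS .
\]
For any real function $h$, the matrices $h(C)\tau$ and $h(C)S$ are Hermitian elements of $\mathfrak g$, while $h(C)\tau S$ is an anti-Hermitian one. From~\eqref{fields} and $Q\tau Q=2CQ-\tau$, their vector fields at the point $Q$ are, in this order,
\begin{equation}\label{three}
2h(C)U,\qquad-2Ch(C)U,\qquad2h(C)U .
\end{equation}

We claim that the stationary density is proportional to $e^\psi$, with
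\begin{equation}\label{psi}
\psi=\Tr f(C),\qquad f=\tfrac14\log w .
\end{equation}
Inserting~\eqref{fields} into $\widehat X\psi=\Tr(f'(C)\tau\widehat X)$ gives
\begin{equation}\label{grad}
\widehat X\psi=4\big(X,f'(C)(U+\tau S)\big).
\end{equation}
With~\eqref{div} and~\eqref{three} we obtain
\[
\sum_av_a(\widehat X_a\psi)\widehat X_a=8f'(C)(A-BC^2)U,\qquad
\sum_av_a(\dv\widehat X_a)\widehat X_a=-2\beta nB\,CU .
\]
By~\eqref{weight} the sum of these two fields is $2\Delta U=\Delta\widehat\tau$. This means that
\[
\mathcal Lg=e^{-\psi}\sum_av_a\dv\big(e^\psi(\widehat X_ag)\widehat X_a\big),
\]
which proves the claim.

\subsection{Growth Rates}
By It\^o's formula, $\log\vol(M(L)|V)$ is a martingale with bounded integrand plus the integral of $\Delta(\tau,Q)+\sum_av_a\widehat X_a(X_a,Q)$. So $\Sigma_\pm$ exists and equals the stationary mean $\mathbb E_\pm$ of this drift. Integrating by parts with~\eqref{div} and~\eqref{grad}, we find
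\begin{align*}
\Sigma_\pm&=\mathbb E_\pm\big[\Delta(\tau,Q)+\beta n(Q,\mathcal CQ)-4(f'(C)U,\mathcal CQ)\big]\\
&=\tfrac12\mathbb E_\pm\Tr\big[\Delta C+\beta n(\eps+BC^2)-4BC(1-C^2)f'(C)\big]\\
&=\beta nN\eps+2(A-B)\,\mathbb E_\pm\Tr Cf'(C),
\end{align*}
where we used $\mathcal CQ=C\tau+\eps S$ and then~\eqref{weight}. The last expectation is the logarithmic derivative at $t=1$ of
\begin{equation}\label{Zgroup}
\int_{\cM_\pm}e^{\Tr f(tC)}\,dQ .
\end{equation}
For uniform $Q$, the matrix $C$ has the eigenvalues $+1$ and $-1$ with multiplicities $2p$ and $2q$. It has $m$ further eigenvalues of multiplicity four, distributed according to~\eqref{jacobi}, see Appendix~\ref{app:jacobi}. Thus~\eqref{Zgroup} equals $Z_\pm(t)$, and~\eqref{half} yields~\eqref{free}.

In particular $\gamma$ is real analytic in the parameters. The substitution $u\to-u$ in~\eqref{Z} shows that $\gamma(-\Delta)=(-1)^N\gamma(\Delta)$.

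\section{Orthogonal Polynomials and Class D}\label{sec:D}

In this section $\beta=1$. We first take $\eps<1$ and derive~\eqref{toeplitz}. Then we extract the factor $P(\Delta)$, prove that the rest is positive, and continue the result to $\eps\ge1$. The link between averages over the two components of $\mathrm O(N)$ and orthogonal polynomials on the circle goes back to Baik and Rains~\cite{BR1}.

\subsection{Derivation of the Toeplitz Representation}
The parametrisation $V=\frac12\binom{1+r}{1-r}$ identifies $\cM_\pm$ with $\mathrm O^\pm(N)$. The spectrum of $C$ consists of two copies of that of $(r+r^T)/2$. With $\kappa=kt$, the solution of~\eqref{weight} gives
\[
e^{\Tr f(tC)}=\det(1+\kappa C)^{-n/4}\det\left(\frac{1-\kappa C}{1+\kappa C}\right)^{-s/4}.
\]
Consider $g=e^{\theta\tau}$ with $\tanh2\theta=\kappa$. Its Jacobian $\vol(g|V)^{-n}$ is the first factor, up to a constant that is the same for both families. It maps each eigenvalue $u$ of $C$ to $\tilde u=(u+\kappa)/(1+\kappa u)$, and
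\[
\frac{1-\kappa u}{1+\kappa u}=\frac{1+\kappa^2-2\kappa\tilde u}{1-\kappa^2}.
\]
Consequently $Z_\pm(t)$ equals the average of $\det(1-\kappa r)^{-s}$ over $\mathrm O^\pm(N)$, up to a common factor. We now rename $\kappa$ as $k$ and let a dot denote $(1-k^2)\partial_k$ at fixed $s$. Since $(A-B)k=\omega(1-k^2)$, equation~\eqref{free} becomes
\begin{equation}\label{dot}
\gamma=\omega\,\big(\dot Z_+/Z_+-\dot Z_-/Z_-\big).
\end{equation}

Let $\cP_d$ be the real polynomials of degree at most $d$, and let
\[
\langle g_1,g_2\rangle=\oint g_1(z)g_2(1/z)\varpi(z)\frac{dz}{2\pi iz}.
\]
The monic orthogonal polynomials of this inner product are denoted by $\Phi_j$. Their determinantal formula gives $\alpha_n=(-1)^n\Phi_n(0)$. The flip $J:z^i\mapsto z^{n-1-i}$ is self-adjoint on $\cP_{n-1}$, and we write $T_\pm$ for the Gram determinants of fixed bases of its two eigenspaces. Andr\'eief's identity, applied to~\eqref{jacobi} with $u=(z+1/z)/2$, shows that the average of $\det(1-kr)^{-s}$ is a $k$-independent multiple of
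\begin{equation}\label{TH}
(1+k)^{-sq}\,T_+\quad(p=0),\qquad(1-k)^{-s}(1+k)^{-sq}\,T_-\quad(p=1).
\end{equation}

The symbol obeys $\dot\varpi+(1-z^2)\varpi'=s(z+1/z+2k)\varpi$, that is
\[
\dot c_j=(s+j-1)c_{j-1}+(s-j-1)c_{j+1}+2skc_j .
\]
Let $\cK$ act on $\cP_d$ by $\cK z^i=iz^{i-1}+(d-i)z^{i+1}$. For $g_1,g_2\in\cP_d$ independent of $k$, the last identity says that
\begin{equation}\label{flow}
\langle g_1,g_2\rangle^{\displaystyle\cdot}=\langle\cK g_1,g_2\rangle+\langle g_1,\cK g_2\rangle+(s-d-1)\langle(z+1/z)g_1,g_2\rangle+2sk\langle g_1,g_2\rangle .
\end{equation}
Take $d=n-1$ and let $\mathcal Z$ be multiplication by $z$ modulo $\Phi_n$, which is the compression of $z$ to $\cP_{n-1}$. Taking the trace of~\eqref{flow} against $J$ gives
\[
\dot T_+/T_+-\dot T_-/T_-=2\Tr J\cK+2(s-n)\Tr J\mathcal Z+2sk\Tr J .
\]
In the monomial basis the three traces are $n$, $1-\Phi_n(0)$ and $0$ for even $n$. For odd $n$ they are $0$, $-\Phi_n(0)$ and $1$. On the other hand, by~\eqref{TH},
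\[
\frac{Z_+}{Z_-}\propto\left(\frac{1+k}{1-k}\right)^s\frac{T_-}{T_+}\quad(n\text{ even}),\qquad
\frac{Z_+}{Z_-}\propto(1-k^2)^s\,\frac{T_+}{T_-}\quad(n\text{ odd}).
\]
In both cases the bracket in~\eqref{dot} equals $2(s-n)(-1)^n\Phi_n(0)$. As $2\omega(s-n)=\Delta-n\omega$, this is~\eqref{toeplitz}.

\subsection{Factorisation and Positivity}
We use the hypergeometric function of the Hermitian matrix argument $x\mathbf 1_n$,
\[
F(a,b;c;x)=\sum_{\ell(\lambda)\le n}\frac{(a)_\lambda(b)_\lambda(n)_\lambda}{(c)_\lambda H_\lambda^2}\,x^{|\lambda|}.
\]
For $c>n-1$ it converges for $|x|<1$, locally uniformly in $a$ and $b$. Near $x=0$ it obeys Pfaff's transformation~\cite[Chapter XV]{FK},
\begin{equation}\label{pfaff}
F(a,b;c;x)=(1-x)^{-na}F\big(a,c-b;c;x/(x-1)\big).
\end{equation}

The Cauchy--Binet and Jacobi--Trudi formulas expand the denominator and the numerator of $\alpha_n$ as $\sum_\lambda\chi_\lambda^2$ and $\sum_\lambda\chi_\lambda\chi_{\lambda+1^n}$, as in Gessel's identity~\cite{Ges}. Here $\ell(\lambda)\le n$, and $\chi_\lambda=k^{|\lambda|}(s)_\lambda/H_\lambda$ is the Schur function belonging to the generating series $(1-kz)^{-s}$. Adding a column of length $n$ gives
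\[
\chi_{\lambda+1^n}=k^{n+|\lambda|}\binom sn\frac{(s+1)_\lambda(n)_\lambda}{(n+1)_\lambda H_\lambda}.
\]
Hence
\begin{equation}\label{an}
\alpha_n=\binom sn a_n,\qquad a_n=k^n\,\frac{F(s,s+1;n+1;k^2)}{F(s,s;n;k^2)},\qquad
\gamma=\frac{P(\Delta)}{(2\omega)^nn!}\,a_n,
\end{equation}
where we used $2\omega(s-j)=\Delta+(n-2j)\omega$. The denominator of $a_n$ is a Gram determinant, so $a_n$ is analytic for $(s,k)\in\mathbb R\times(0,1)$.

The series in the numerator can have terms of both signs, and we prove positivity by induction on $n$ at fixed $s$. In Appendix~\ref{app:ode} we show that
\begin{equation}\label{ode}
\dot\alpha_n=2(s-n+1)\alpha_{n-1}+E_n\alpha_n,\qquad\alpha_0=1,
\end{equation}
with $E_n$ analytic on $\mathbb R\times(0,1)$. Dividing by $\binom sn$, and using continuity at its zeros, we get
\[
\dot a_n=2n\,a_{n-1}+E_na_n .
\]
By~\eqref{an}, $a_n>0$ for small $k$. If $a_{n-1}>0$ on $(0,1)$, then $a_n$ would have a positive derivative at its first zero, which is impossible. Since $a_0=1$, all $a_n$ are positive. This proves~\eqref{main} for $\eps<1$.

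\subsection{Continuation to $\eps\ge1$}
For $\eps$ slightly below $1$ we apply~\eqref{pfaff} to both functions in~\eqref{an}. The prefactors cancel, and we are left with the ratio of $F(s,n-s;c;y)$ at $c=n+1$ and $c=n$, where
\[
y=\frac{k^2}{k^2-1}=\frac{\eps-1}{\eps+\delta}.
\]
These are the series $F_c$ of~\eqref{series}, because
\[
y\,(s+l)(n-s+l)=y\,\Big(\frac n2+l\Big)^2+\frac{\Delta^2}{4A(A-B)}=\frac{\Delta^2-(n+2l)^2\omega^2}{4A(A-B)} .
\]
On a compact set of complex parameters with $|y|\le y_0<1$, this is bounded in modulus by $y_0(a+l)^2$ for all $l\ge1-n$ and some large $a$. Thus $F_c$ is dominated by $F(a,a;c;y_0)$ and is analytic for $|y|<1$, a range that includes all $\eps\ge1$. The identity $(2A)^nn!\,\gamma F_n=P(\Delta)F_{n+1}$ therefore extends to $\eps\ge1$, where $F_n,F_{n+1}\ge1$. This proves~\eqref{series} and completes the proof of~\eqref{main} for class D.

\section{Pfaffians and Class DIII}\label{sec:DIII}

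We now take $\beta=2$ and derive~\eqref{DIII}. In this section a dot denotes $(A-Bt^2)\partial_t$.

\subsection{Reduction to a Bilinear Identity}
By de Bruijn's formula~\cite{dB}, each $\Pi_\pm$ is $1/m!$ times the integral over $[-t,t]^m$ of a confluent Vandermonde determinant. Its columns are $e_-$ (if $q=1$), $e_+$ (if $p=1$), and $\varphi(u_a),\varphi'(u_a)$ for $a=1,\dots,m$. Evaluating it and rescaling $u_a\to tu_a$, we see that $\Pi_\pm$ is a positive constant times $t^{nN/2}Z_\pm(t)$. Therefore~\eqref{free} reads
\begin{equation}\label{hirota}
\gamma=\frac{\mathcal W}{\Pi_+\Pi_-}\Big|_{t=1},\qquad\mathcal W=\dot\Pi_+\Pi_--\Pi_+\dot\Pi_- .
\end{equation}

The components of $\varphi$ satisfy a closed linear system. Indeed, by~\eqref{weight},
\[
(A-Bu^2)\varphi_j'=jA\varphi_{j-1}+\tfrac12\Delta\varphi_j+(n-j)B\varphi_{j+1},\qquad 0\le j\le n,
\]
which we write as $(A-Bu^2)\varphi'=\Lambda\varphi$. The Sylvester--Kac matrix $\Lambda$ has the eigenvalues $\Delta/2+(n-2j)\omega$, so that
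\begin{equation}\label{kac}
\det(2\Lambda)=P(\Delta).
\end{equation}
With $d_\pm=\Lambda e_\pm$ we have
\begin{equation}\label{dots}
\dot e_\pm=\pm d_\pm,\qquad\dot\Omega=\sum_{\sigma=\pm}\big(e_\sigma d_\sigma^T-d_\sigma e_\sigma^T\big).
\end{equation}
We also introduce $\Gamma=\int_{-t}^t\varphi\varphi^T\,du/(A-Bu^2)$ and
\begin{equation}\label{Dmat}
D=2\Gamma\Lambda^T=2\int_{-t}^t\varphi\varphi'^T\,du=\Omega+e_+e_+^T-e_-e_-^T .
\end{equation}
The identity to be shown is
\begin{equation}\label{bilinear}
\mathcal W=(-1)^n\big(d_+^T\adj(D)\,e_-+d_-^T\adj(D)\,e_+\big).
\end{equation}

Suppose that it holds. By~\eqref{kac} and~\eqref{Dmat} we have $\Lambda^T\adj D=\frac12P(\Delta)\adj\Gamma$, and hence $\mathcal W=(-1)^nP(\Delta)\,e_+^T\adj(\Gamma)\,e_-$. Andr\'eief's identity gives
\[
e_+^T\adj(\Gamma)\,e_-=\frac{\sqrt{w(t)w(-t)}}{n!}\int_{[-t,t]^n}\prod_{a<b}(u_a-u_b)^2\prod_{a=1}^n\frac{(u_a^2-t^2)\,w(u_a)}{A-Bu_a^2}\,du_a .
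\]
Writing the integral as a Hankel determinant and inserting it into~\eqref{hirota} yields~\eqref{DIII}. By continuity in $\Delta$, it suffices to prove~\eqref{bilinear} when $P(\Delta)\ne0$, that is for invertible $D$.

\subsection{Even $N$}
Here $\Omega$ is invertible. The ratio $\varrho=\Pi_-/\Pi_+$ equals $e_+^T\Omega^{-1}e_-$, and~\eqref{Dmat} gives $\det D=\Pi_+^2(1-\varrho^2)$. Differentiating $\varrho$ with the help of~\eqref{dots}, and using the antisymmetry of $\Omega^{-1}$, we obtain
\[
\dot\varrho=d_+^T\Omega^{-1}(e_--\varrho e_+)+d_-^T\Omega^{-1}(e_+-\varrho e_-).
\]
From~\eqref{Dmat} we have $D\Omega^{-1}e_\pm=e_\pm+\varrho e_\mp$, so $\Omega^{-1}(e_\mp-\varrho e_\pm)=(1-\varrho^2)D^{-1}e_\mp$. Since $\mathcal W=-\Pi_+^2\dot\varrho$, this is~\eqref{bilinear}.

\subsection{Odd $N$}
Now $\Pi_\pm=v^Te_\pm$, where $v$ is the vector of signed sub-Pfaffians of $\Omega$. It spans the kernel of $\Omega$, and $\adj\Omega=vv^T$. Expand $\det D$ in the two rank-one terms of~\eqref{Dmat}. The term containing both is an antisymmetric determinant of odd size $N+2$ and vanishes, so $\det D=\Pi_+^2-\Pi_-^2$.

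The vector $\Pi_-e_+-\Pi_+e_-$ is orthogonal to $v$, so it equals $\Omega\zeta$ for some $\zeta$. From $\zeta^T\Omega\zeta=0$ we see that $(\zeta^Te_+,\zeta^Te_-)$ is proportional to $(\Pi_+,\Pi_-)$. After subtracting a multiple of $v$ we may therefore assume $\zeta^Te_\pm=0$. Using $\Omega\dot v=-\dot\Omega v$ and~\eqref{dots}, we get
\begin{align*}
\mathcal W&=\zeta^T\dot\Omega v+\Pi_-v^Td_++\Pi_+v^Td_-\\
&=d_+^T(\Pi_-v-\Pi_+\zeta)+d_-^T(\Pi_+v-\Pi_-\zeta).
\end{align*}
Finally, $Dv=\Pi_+e_+-\Pi_-e_-$ and $D\zeta=\Pi_-e_+-\Pi_+e_-$. Hence $D(\Pi_\mp v-\Pi_\pm\zeta)=(\det D)\,e_\mp$, and~\eqref{bilinear} follows.

\section{Localisation Length of Thick Wires}\label{sec:thick}

We return to class D with $\eps\le1$ and prove~\eqref{window} and~\eqref{asym}. The tool is a Wiener--Hopf argument of the kind introduced by Baxter, see~\cite[Chapter 5]{Simon}. We spell it out because our symbol depends on $n$.

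Write $\varpi=\varpi_+\varpi_-$ with $\varpi_+(z)=(1-kz)^{-s}=\varpi_-(1/z)$. At $\eps=1$ this means $\varpi_+=e^{\Delta z/(2A)}$. Put
\[
b(z)=\frac{\varpi_-(z)}{\varpi_+(z)}=\sum_jb_jz^j,\qquad\mu=\sum_{j>n}|b_j| .
\]
Let $g\in\cP_n$ be the multiple of $z^n\Phi_n(1/z)$ with $\langle g,z^j\rangle=\delta_{j0}$ for $0\le j\le n$. Then $g\varpi=\varpi_-X+z^{n+1}\varpi_+\widetilde X$, where $X=1+O(1/z)$ is a power series in $1/z$ and $\widetilde X$ is one in $z$. Both are analytic on the unit circle. Dividing by $\varpi_-$ and by $z^n\varpi_+$, we find
\[
g\varpi_+=X+z^{n+1}b(1/z)\widetilde X,\qquad z^{-n}g\varpi_-=z^{-n}b(z)X+z\widetilde X .
\]
The first left-hand side has no negative modes and the second has no positive ones. In the $\ell^1$ norm of the coefficients this gives $\|X-1\|\le\mu\|\widetilde X\|$ and $\|\widetilde X\|\le\mu\|X\|$. For $\mu\le\frac12$ the zero modes then show that $g(0)=1+O(\mu^2)$, and that the coefficient of $z^n$ in $g$ is $b_n+O(\mu^3)$. Therefore
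\begin{equation}\label{baxter}
\Phi_n(0)=\frac{b_n+O(\mu^3)}{1+O(\mu^2)},
\end{equation}
with absolute constants.

For~\eqref{window} we may assume $\Delta\ge0$, so that $0\le2sk\le n(k+\vartheta)$. At $\eps=1$ one reads $k=0$ and $2sk=\Delta/A$. As $r\downarrow1$,
\[
\max_{|z|=r}\log|b(z)|=\frac{2sk}{1+k}\,(1+o(1))\log r,
\]
where the error is independent of $n$ and $\Delta$. Since $(k+\vartheta)/(1+k)<1$, there are $r>1$ and $\vartheta'<1$ such that $|b_j|\le r^{\vartheta'n-j}$, by Cauchy's estimate. Together with~\eqref{baxter} and~\eqref{toeplitz}, this proves~\eqref{window}.

For~\eqref{asym}, note that $-1<s<n$ for large $n$. For $j\ge n$ we can thus wrap the contour for $b_j$ around the cut $[1/k,\infty)$,
\[
b_j=-\frac{\sin\pi s}{\pi}\int_{1/k}^\infty\left(\frac{x(kx-1)}{x-k}\right)^s\frac{dx}{x^{j+1}} .
\]
It follows that $|b_{j+1}|\le k|b_j|$, so $\mu=O(|b_n|)$ and $\Phi_n(0)=b_n(1+o(1))$. For $j=n$ the integral is
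\[
\int_{1/k}^\infty\left(\frac{kx-1}{x(x-k)}\right)^{n/2}\left(\frac{x(kx-1)}{x-k}\right)^{\Delta/(2\omega)}\frac{dx}x .
\]
The first bracket has its only maximum at $x_0=(1+k')/k$. There it equals $x_0^{-2}$, its logarithm has second derivative $-2/k'$ with respect to $\log x$, and the second bracket equals one. Laplace's method gives $x_0^{-n}\sqrt{2\pi k'/n}\,(1+o(1))$ for the integral, and~\eqref{asym} follows.

At $\eps=1$ the window in~\eqref{window} is sharp, and its edge is the Gross--Witten transition~\cite{GW}. For the symbol $e^{t(z+1/z)}$, Baik and Rains~\cite{BR2} proved that $\alpha_n\to\sqrt{1-1/d}$ if $2t=dn$ with $d>1$. They also proved that $(n/2)^{1/3}\alpha_n\to u_{\rm HM}(x)$ if $2t=n-x(n/2)^{1/3}$. Here $u_{\rm HM}$ is the solution of $u''=xu+2u^3$ with $u\sim\mathrm{Ai}(x)$ at $+\infty$. In our case $2t=\Delta/A$, so in these two regimes~\eqref{toeplitz} gives, respectively,
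\begin{equation}
\frac{\gamma}{nA}\to\sqrt{d(d-1)},\qquad\frac{\gamma}{(2n^2)^{1/3}A}\to u_{\rm HM}(x).
\end{equation}

\section{Conclusion}\label{sec:conc}

We have determined the localisation length and the topological invariant of an $N$-channel wire along the two symmetry transitions BDI--D and AIII--DIII. The reduction of the invariant from $\mathbb Z$ to $\mathbb Z_2$ allows neighbouring phase boundaries to annihilate in pairs. In our model none of them does so before the backscattering is isotropic, and then all of them meet at once. The order $N$ of the resulting zero of $\gamma$ matches the order of the symmetry-breaking operator of~\cite{GRV}. For thick wires of class D, the bound~\eqref{window} provides a solvable instance of the quasi-critical behaviour seen in~\cite{RBA}.

Our results concern zero energy and disorder that is invariant under rotations of the channels. We do not claim that the equal spacing of the transitions persists without this invariance. The large-$N$ analysis of~\eqref{DIII}, and of class D for $\eps>1$, has not been carried out here.

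\appendix

\section{Eigenvalue Density on the Two Families}\label{app:jacobi}

For $\beta=1$, the density~\eqref{jacobi} is Weyl's integration formula for $\mathrm O^\pm(N)$ in the variables $u_a=\cos\theta_a$. The following argument covers $\beta=2$ as well.

A generic $V\in\cM_\pm$ meets the eigenspaces $\tau=+1$ and $\tau=-1$ in dimensions $p$ and $q$. The block diagonal subgroup of $K$ brings it to a direct sum of these $p+q$ lines and of $m$ two-channel blocks. Each block is spanned by the columns of
\[
\begin{pmatrix}\cos(\theta_a/2)\,\mathbf 1_2\\ \sin(\theta_a/2)\,i\sigma_2\end{pmatrix},
\]
where $\sigma_2$ is the second Pauli matrix. On the four dimensions of such a block $C=\cos\theta_a=u_a$, and each line contributes the eigenvalue $\pm1$ twice.

Almost every $V\in\cM_+$ is the graph of an antisymmetric matrix $X$, and the uniform measure is proportional to $\det(1+X^\dagger X)^{-\beta n/2}dX$. In terms of the singular values $y_a=\tan(\theta_a/2)$, the flat measure has the standard Jacobian
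\[
\prod_{a<b}|y_a^2-y_b^2|^{2\beta}\prod_ay_a^{2\beta p+\beta-1},
\]
see~\cite{Hua} for the complex case. The substitution $u_a=(1-y_a^2)/(1+y_a^2)$ gives~\eqref{jacobi} with $q=0$. For odd $N$ the map $Q\to-Q$ exchanges the two families and gives the case $(p,q)=(0,1)$.

It remains to treat $(p,q)=(1,1)$. Both the tangent space and the Lie algebra of the subgroup split according to single summands and pairs of summands of the normal form, so the Jacobian factorises accordingly. All its factors have occurred in the previous cases, except the one for the pair of lines, which is a constant. Their product is~\eqref{jacobi}.

\section{Differential Relation for the Coefficients $\alpha_n$}\label{app:ode}

We prove~\eqref{ode}. Deformation and difference equations for such symbols are studied in general in~\cite{FW}, but the relation we need has a short direct proof.

Let $\Phi_j^*(z)=z^j\Phi_j(1/z)$ and $h_j=\langle\Phi_j,\Phi_j\rangle$. For $g\in\cP_j$, the product $\langle g,\Phi_j\rangle$ is $h_j$ times the coefficient of $z^j$ in $g$, and $\langle g,\Phi_j^*\rangle=h_jg(0)$. We write $\equiv$ for equality modulo $\Phi_n(0)$ in the ring of analytic functions of $(s,k)\in\mathbb R\times(0,1)$, and abbreviate
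\[
\Psi=\Phi_{n-1}^*,\qquad h=h_{n-1},\qquad\phi=\Phi_{n-1}(0),\qquad\xi=\langle z\Phi_n,\Psi\rangle .
\]
The Szeg\H o recursion~\cite{Simon} gives $\Phi_n\equiv z\Phi_{n-1}$, $\Phi_n^*\equiv\Psi$ and $h_n\equiv h$. In particular, $\langle g,\Psi\rangle\equiv hg(0)$ for all $g\in\cP_n$.

Differentiating $\langle\Phi_n,\Psi\rangle=0$ by means of~\eqref{flow} with $d=n$, we get
\[
-h\dot\Phi_n(0)=\langle\cK\Phi_n,\Psi\rangle+\langle\Phi_n,\cK\Psi\rangle+(s-n-1)\big(\xi+\langle\Phi_n,z\Psi\rangle\big).
\]
Each of the three inner products displayed is congruent to $h\phi$. Hence
\begin{equation}\label{B1}
-h\dot\Phi_n(0)\equiv(s-n+1)h\phi+(s-n-1)\xi .
\end{equation}

To eliminate $\xi$, put $\nu=1+k^2-k(z+1/z)$, so that $z(\nu\varpi)'=(s-1)k(z-1/z)\varpi$. The contour integral of the derivative of $\Phi_n(z)\Psi(1/z)\nu\varpi$ vanishes, that is
\[
\langle\nu z\Phi_n',\Psi\rangle-\langle\nu\Phi_n,z\Psi'\rangle+(s-1)k\,\langle(z-1/z)\Phi_n,\Psi\rangle=0 .
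\]
The polynomial $z^2\Phi_n'-nz\Phi_n$ lies in $\cP_n$ and vanishes at the origin. So the first inner product is congruent to $-k(n\xi+h\phi)$. The second is congruent to $-k(n-1)h\phi$, and the third to $\xi-h\phi$. Therefore
\[
(s-n-1)\xi\equiv(s-n+1)h\phi .
\]
Inserting this into~\eqref{B1} gives $-\dot\Phi_n(0)\equiv2(s-n+1)\Phi_{n-1}(0)$, which is~\eqref{ode}.

\section{Two Channels and the Chiral Limit}

For $N=2$ the Lie algebra $\mathfrak g$ is a sum of two copies of $\mathfrak{sl}_2$. The copy acting on $\cM_-$ is driven by the traceless part of $W$ alone, so $\Sigma_-$ cannot depend on $\Delta$, $\eps$ or $\delta$. The growth rate of Section~\ref{sec:stat} indeed gives $\Sigma_-=2\beta\eps+2\beta B=2\beta$.

In class D at $\eps=1$, both~\eqref{toeplitz} and~\eqref{series} reduce to $\gamma=\Delta I_1(\Delta/A)/I_0(\Delta/A)$, which has a double zero at $\Delta=0$. In class DIII, equation~\eqref{free} becomes
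\[
\gamma=\Delta\coth(\Delta T)-2\omega\coth(2\omega T),\qquad T=\int_0^1\frac{du}{A-Bu^2}.
\]
For $\eps<1$ this vanishes exactly at $\Delta=\pm2\omega$. In the chiral limit $\eps,\delta\to0$ we have $T\to\infty$ and $\gamma\to|\Delta|-2$. This agrees with the known exponents $\Delta\pm2$ of the upper block of $M$, cf.~\cite{BMSA,GT}.

\end{document}
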